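\documentclass[11pt,a4paper]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=2cm,right=2cm,top=3cm,bottom=3cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\cP}{\mathcal P}
\newcommand{\cT}{\mathcal T}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cW}{\mathcal W}
\newcommand{\cL}{\mathcal L}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cO}{\mathcal O}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hol}{Hol}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Res}{Res}

\theoremstyle{plain}
\newtheorem{proposition}{Proposition}[subsection]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theoremx}{Theorem}
\renewcommand{\thetheoremx}{\Alph{theoremx}}
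\theoremstyle{definition}
\newtheorem*{definition*}{Definition}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}

\title{Singularities and Topology of the Moduli Spaces\\ of Branched Projective Structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $\cP_g(n)$ be the moduli space of marked branched projective structures of genus $g$ and branching degree $n$. For $g\ge2$, Billon located its singular points and proved that the holonomy map is a submersion over nonelementary representations.
We prove that the map from developing maps to representations is locally a product, in every genus and at every holonomy, and we determine all the singularities of $\cP_g(n)$ up to analytic isomorphism.
For $g\ge2$, we then prove that the branching divisor defines a homotopy equivalence from $\cP_g(n)$ to the $n$-th symmetric power of the surface if and only if $n\le 2g$.
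For $n>2g$, the connectivity of this map is exactly $4g-3$ if $n$ is odd and $4g-2$ if $n$ is even.
We also compute the Euler characteristic of $\cP_g(n)$ for all $n$.
\end{abstract}

\section*{Introduction}

\subsection*{Definition and Elementary Examples}

Let $S$ be a closed oriented surface of genus $g$. Write $G=\PSL(2,\C)$ and $R_g=\Hom(\pi_1(S),G)$. The following notion is due to Mandelbaum \cite{Man}.

\begin{definition*}
A \emph{branched projective structure} on $S$ consists of a complex structure $X$ on $S$ and of a $G$-orbit of pairs $(\mathrm{dev},\rho)$, where $\rho\in R_g$ and $\mathrm{dev}:\widetilde X\to\CP^1$ is a nonconstant $\rho$-equivariant holomorphic map on the universal cover. One calls $\mathrm{dev}$ a \emph{developing map} and $\rho$ its \emph{holonomy}. The ramification divisor of $\mathrm{dev}$ descends to the \emph{branching divisor} on $X$, whose degree is the \emph{branching degree}.
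\end{definition*}

Three kinds of examples play a special role below. A nonconstant meromorphic function on $X$ is a developing map with trivial holonomy. If $\omega$ is a nonzero holomorphic $1$-form, then $\int\omega$ is a developing map whose holonomy consists of translations $z\mapsto z+b$, and $\exp\int\omega$ is one whose holonomy consists of homotheties $z\mapsto az$.

\subsection*{Main Results}

Denote by $\cP_g(n)$ the moduli space of marked branched projective structures of genus $g$ and branching degree $n$. For $g\ge 2$, the space $\cP_g(0)$ is understood both locally and globally: it is a manifold on which the holonomy map is a local biholomorphism, and it is an affine bundle over the Teichm\"uller space $\cT_g$ (see \cite{Hej}, \cite{Hub}).

Billon \cite{Bil} constructed $\cP_g(n)$ as an analytic space. His main theorem states that, for $g\ge2$, this space has dimension $6g-6+n$, that its singular points are the structures whose holonomy is abelian and fixes a point of $\CP^1$, and that the holonomy map is a submersion over nonelementary representations. His detailed version of the last statement still excludes abelian and dihedral holonomies. Smoothness of the nonelementary fibers had been proved in \cite{CDF}.

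Our first result removes the restrictions on the genus and on the holonomy, and identifies the singularities. Let $\widehat\cP_g(n)\to\cP_g(n)$ be the principal $G$-bundle of developing maps, and let $\widehat\Hol:\widehat\cP_g(n)\to R_g$ be its holonomy map. Fix a symplectic form $\Omega$ on $\C^{2g}$ and consider the cones
\begin{align*}
\mathsf Q_g&=\{(v_1,v_2,v_3)\in(\C^{2g})^3 \mid \Omega(v_1,v_2)=\Omega(v_1,v_3)=\Omega(v_2,v_3)=0\},\\
\mathsf C_g&=\{(x,y)\in\C^{2g-2}\times\C^{2g-2}\mid x_1y_1+\dots+x_{2g-2}y_{2g-2}=0\}.
\end{align*}
As in \cite{Bil}, a marking includes $\nu$ points of the surface, where $\nu=3$ if $g=0$, $\nu=1$ if $g=1$ and $\nu=0$ if $g\ge2$.

\begin{theoremx}\label{thmA}
Let $g,n\ge0$.
\begin{itemize}
\item[(i)] Near every point of $\widehat\cP_g(n)$, the map $\widehat\Hol$ is isomorphic over $R_g$ to the projection $R_g\times\C^{n+\nu}\to R_g$.
\item[(ii)] If $g\ge2$, the germ of $\cP_g(n)$ at a structure with holonomy $\rho$ is isomorphic to the germ at the origin of
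\[
\begin{cases}
\mathsf Q_g\times\C^{n-3}&\text{if $\rho$ is trivial,}\\
\mathsf C_g\times\C^{2g-1+n}&\text{if $\rho$ is nontrivial and conjugate into the translations or the homotheties,}\\
\C^{6g-6+n}&\text{otherwise.}
\end{cases}
\]
\item[(iii)] The space $\cP_0(n)$ is smooth. The space $\cP_1(n)$ is singular exactly at the structures with trivial holonomy, where its germ is that of $\mathsf Q_1\times\C^{n-2}$.
\end{itemize}
In all cases $\cP_g(n)$ is normal and has rational singularities.
\end{theoremx}

In particular $\widehat\Hol$ is open and all its fibers are manifolds. Over nonelementary representations, the quotient of (i) by $G$ is Billon's submersion theorem. One cannot replace $R_g$ by the character variety in (i). Indeed, for $g\geq2$ and $n=2g-2$, the structures $\int\omega$ form a family of dimension $4g-4>n$ lying over the trivial character.

Our second result is global. Suppose $g\ge2$, and let $\cT_g(n)$ be the space of marked curves with an effective divisor of degree $n$. It is homeomorphic to $\cT_g\times\Sym^nS$, hence homotopy equivalent to $\Sym^nS$. The branching divisor defines a map
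\[
\Div:\cP_g(n)\to\cT_g(n).
\]
For $n<2g-2$, Billon shows that $\Div$ is a composition of two affine bundles. His description does not give the topology of $\cP_g(n)$ for $n\geq 2g-2$, and we know of no earlier computation of its homotopy groups in that range. Recall that a map is \emph{$d$-connected} if it is bijective on $\pi_i$ for $i<d$ and surjective on $\pi_d$. Define integers $\gamma_{a,b}\geq0$ by
\[
\sum_{a,b\ge0}\gamma_{a,b}\,s^at^b=\left(\frac{(1+s)(1+t)}{1-st}\right)^{2g-2}.
\]

\begin{theoremx}\label{thmB}
Let $g\ge2$ and $n\ge0$.
\begin{itemize}
\item[(i)] The map $\Div$ is a homotopy equivalence if and only if $n\le2g$.
\item[(ii)] Suppose $n>2g$. Set $d=4g-3$ if $n$ is odd and $d=4g-2$ if $n$ is even. Then $\Div$ is $d$-connected and is not $(d+1)$-connected.
\item[(iii)] For every $X\in\cT_g$, the inclusion in $\cP_g(n)$ of the space of structures with underlying marked curve $X$ is a homotopy equivalence.
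\item[(iv)] The Euler characteristic of $\cP_g(n)$ is given by
\[
(-1)^n\chi\bigl(\cP_g(n)\bigr)=\binom{2g-2}{n}-\sum_{\substack{a>b\ge1\\ a+b=n-2g+2}}\gamma_{a,b}.
\]
\end{itemize}
\end{theoremx}

Thus $\cP_g(n)$ is connected, and its fundamental group is $H_1(S,\Z)$ for all $n\ge2$. In degrees at most $4g-4$, its integral homology is that of $\Sym^nS$, which is computed in \cite{Mac}. For $n>2g$ the sum in (iv) is positive, whereas $\chi(\Sym^nS)=0$, so the two spaces are not even abstractly homotopy equivalent. For these $n$ we do not compute the individual Betti numbers beyond the range given by (ii).

Theorem \ref{thmA}(i) is an analytic form of the Ehresmann--Thurston principle, and its proof is a deformation argument in the style of Horikawa \cite{Hor}. The local models then come from the theorem of Goldman--Millson and Simpson on $R_g$. For rationality of the singularities of representation varieties themselves, see \cite{AA} and \cite{Bud}.

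To prove theorem \ref{thmB}, we regard a structure as a ruled surface with a section and a connection, and we forget the connection. The resulting map is a homotopy equivalence over the semistable ruled surfaces, and this part of $\cP_g(n)$ contains all the singular points. The rest is a union of smooth strata which can be described explicitly.

Several ingredients are borrowed. The use of the Harder--Narasimhan stratification follows Atiyah and Bott \cite{AB}; see \cite{DWWW} for Higgs bundles, and \cite{Sim10}, \cite{DFT} for connections and their relation to branched structures. The pairing between the branching divisor and the extension class appears in \cite{LS} on the punctured sphere and in \cite{Din} on compact curves. We also use Szeg\H o kernels as in \cite{BB}, and the device of adding a point to a divisor as in \cite{Seg}.

\subsection*{Structure of the Paper}

Section \ref{sec1} proves theorem \ref{thmA}. Section \ref{sec2} studies the map that forgets the connection, first over the semistable locus and then over each unstable stratum. Section \ref{sec3} measures the contribution of each stratum to homology and proves theorem \ref{thmB}.

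\subsection*{Notations}

We write $K$ and $T_X$ for the canonical and tangent bundles of a curve $X$, and we often omit tensor signs between line bundles. The bundle of lines in a vector bundle $E$ is $\mathbb P(E)$. The Lie algebra of $G$ is $\mathfrak g$. The space $R_g$ carries the analytic structure defined by the surface group relation in $G^{2g}$. Throughout,
\[
m=n-2g+2.
\]

\section{Holonomy and Singularities in Arbitrary Genus}\label{sec1}

\subsection{Germs of the Space of Representations}

We use the following theorem (\cite{GM}, \cite[\S10]{Sim94}). If $g\geq1$ and the image of $\rho$ has reductive Zariski closure, then the germ $(R_g,\rho)$ is isomorphic to the germ at $0$ of the quadratic cone
\begin{equation}\label{eq_GM}
\{u\in Z^1(\pi_1(S),\mathfrak g_\rho)\mid [u\cup u]=0\text{ in }H^2(S,\mathfrak g_\rho)\}.
\end{equation}
For any $\rho$, the Zariski tangent space $Z^1(\pi_1(S),\mathfrak g_\rho)$ has dimension $6g-3+h$, where $h=\dim H^0(S,\mathfrak g_\rho)$. The stabilizer in $G$ of a nonzero element of $\mathfrak g$ is conjugate to the group of translations or to the group of homotheties. Hence $h$ equals $3$, $1$ and $0$ respectively in the three cases listed in theorem \ref{thmA}(ii).

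\begin{lemma}\label{lem_R}
Let $g\ge1$. The germ $(R_g,\rho)$ is that of $\mathsf Q_g$ if $h=3$, and it is smooth if $h=0$. If $h=1$, it is that of $\mathsf C_g\times\C^{2g+2}$ for $g\ge2$, and it is smooth for $g=1$. The space $R_g$ is reduced and normal, and has rational singularities.
\end{lemma}

\begin{proof}
We first examine $\mathsf Q_g$. Suppose $g\ge2$. At a triple of rank $r$, the differential of the three equations has rank $3$ if $r\ge2$, rank $2$ if $r=1$ and rank $0$ if $r=0$. The triples of rank at most $1$ form a set of dimension $2g+2<6g-3$. So $\mathsf Q_g$ is a generically smooth complete intersection, hence is reduced. The group $\mathrm{GL}(3,\C)$ acts on $\mathsf Q_g$ and moves any triple of rank $1$ to a point $(v,0,0)$. Near this point $v_1$ is free, $v_2$ and $v_3$ lie in $v_1^\perp$, and the remaining equation $\Omega(v_2,v_3)=0$ is the symplectic pairing on $v_1^\perp/\C v_1$. The germ is therefore that of $\mathsf C_g\times\C^{2g+2}$. The cone $\mathsf Q_1$ is defined by the maximal minors of a $2\times3$ matrix, and is reduced as well.

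For all $g\ge1$, the cone $\mathsf Q_g$ is the birational image of the bundle $\mathcal U^{\oplus3}$, where $\mathcal U$ is the tautological bundle on the Grassmannian of isotropic subspaces of dimension $\min(g,3)$. By Kempf's theorem \cite{Kem}, the image of a birational collapsing of a completely reducible homogeneous bundle is normal and has rational singularities. This applies to $\mathsf Q_g$.

We now turn to $R_g$. If $h=0$, the relation $G^{2g}\to G$ is a submersion at $\rho$. If $h=3$, the cone \eqref{eq_GM} lies in $H^1(S,\C)\otimes\mathfrak g$, and equals $\mathsf Q_g$ because the bracket $\Lambda^2\mathfrak g\to\mathfrak g$ is bijective.

Let $h=1$ and $g=1$. Then $\rho$ lies in the closure of the irreducible $4$-dimensional family of pairs belonging to a common maximal torus. Its tangent space has dimension $4$, so it is a smooth point.

Let $h=1$ and $g\ge2$. If $\rho$ consists of homotheties, then $\mathfrak g_\rho=\C\oplus\C_\lambda\oplus\C_{\lambda^{-1}}$ for a nontrivial character $\lambda$. The only equation in \eqref{eq_GM} is the Poincar\'e pairing between $H^1(S,\C_\lambda)$ and $H^1(S,\C_{\lambda^{-1}})$, which both have dimension $2g-2$. This gives $\mathsf C_g\times\C^{2g+2}$. If $\rho$ consists of translations, its conjugates accumulate at the trivial representation. So $(R_g,\rho)$ is isomorphic to a germ of $\mathsf Q_g$ whose tangent space has dimension $6g-2$, that is, to the germ at a triple of rank $1$.

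Every singular germ of $R_g$ is thus a germ of $\mathsf Q_g$, which proves the last assertion.
\end{proof}

\subsection{The Holonomy Map Is Locally a Product}

The graph of a developing map is a section $\sigma$ of the flat $\CP^1$-bundle $(P,\nabla)$ over $X$ defined by $\rho$. In this way, a branched projective structure on $X$ amounts to a triple $(P,\nabla,\sigma)$, where $\nabla$ is a holomorphic connection on a $\CP^1$-bundle $P$ and $\sigma$ is a holomorphic section which is not horizontal. Let $N=\sigma^*T_{P/X}$ be the normal bundle of $\sigma$. The branching divisor $D$ is the zero divisor of $\nabla\sigma:T_X\to N$. Thus $N\simeq T_X(D)$, and $\sigma$ has self-intersection $\deg N=m$.

The marking defines a tautological family of flat $\CP^1$-bundles parametrized by $\cT_g\times R_g$. Its sections are represented by an open subspace of the relative Douady space \cite{Pou}. Let $\Sigma\to\cT_g\times R_g$ be the open part consisting of nonhorizontal sections of self-intersection $m$. We do not assume that $\Sigma$ is reduced.

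\begin{proposition}\label{prop_smooth}
The morphism $\Sigma\to R_g$ is smooth of relative dimension $n+\nu$.
\end{proposition}

\begin{proof}
We check the infinitesimal lifting criterion at a point $(X,\rho,\sigma)$. Let $A'\to A$ be a surjection of Artin local $\C$-algebras whose kernel $\C\varepsilon$ has dimension one. Suppose given an $A$-point $(X_A,\rho_A,\sigma_A)$ of $\Sigma$ centered at $(X,\rho,\sigma)$, and a lift $\rho'$ of $\rho_A$ to $A'$.

As $\cT_g$ is smooth, $X_A$ has a lift $X'$ to $A'$. Cover $X$ by small discs $U_\alpha$, so that $X'$ is obtained by gluing the spaces $U_\alpha\times\operatorname{Spec}A'$ along maps $\phi_{\alpha\beta}$. The flat bundle defined by $\rho'$ has locally constant transition maps $g_{\alpha\beta}\in G(A')$. The section $\sigma_A$ is given by maps $U_\alpha\times\operatorname{Spec}A\to\CP^1$, of which we choose lifts $f_\alpha$ to $A'$. The maps $f_\alpha\circ\phi_{\alpha\beta}$ and $g_{\alpha\beta}\circ f_\beta$ agree modulo $\varepsilon$. Their difference is $\varepsilon\theta_{\alpha\beta}$, where $\theta$ is a $1$-cocycle with values in $N$.

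Changing the $f_\alpha$ changes $\theta$ by an arbitrary coboundary. Since the Kodaira--Spencer map of $\cT_g$ is onto $H^1(X,T_X)$, we may also change $X'$, modifying $\phi_{\alpha\beta}$ by $\varepsilon\xi_{\alpha\beta}$ for any cocycle $\xi$ with values in $T_X$. This adds $\nabla\sigma(\xi)$ to $\theta$. The cokernel of $\nabla\sigma:T_X\to N$ has finite support, so $H^1(X,T_X)\to H^1(X,N)$ is surjective. We can therefore arrange that $\theta=0$, which provides the required lift.

The same computation shows that the tangent space of the fiber over $\rho$ has dimension
\[
h^0(N)+\dim\cT_g-h^1(N)=(m+1-g)+(3g-3+\nu)=n+\nu.\qedhere
\]
\end{proof}

\begin{proof}[Proof of theorem \ref{thmA}]
The space $R_0$ is a point. So by lemma \ref{lem_R} and proposition \ref{prop_smooth}, the space $\Sigma$ is reduced in every genus.

Billon's space $\cP_g(n)$ represents families of marked structures over reduced bases. Such a family is given by holomorphic charts on a family of curves, forming a branched projective atlas on each fiber. The changes of charts depend holomorphically on the parameter, since they can be read from the $2$-jets of the charts at an unramified point. Analytic continuation of one chart thus gives, locally on the base, a holomorphic family of pairs $(\mathrm{dev},\rho)$. Conversely, such a family of pairs gives an atlas. Hence the reduced spaces $\Sigma$ and $\widehat\cP_g(n)$ represent the same functor on reduced spaces, and they are isomorphic. Now (i) is proposition \ref{prop_smooth}.

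Since $\widehat\cP_g(n)\to\cP_g(n)$ is a principal $G$-bundle, we obtain an isomorphism of germs
\[
(\cP_g(n),p)\times(\C^3,0)\simeq(R_g,\rho)\times(\C^{n+\nu},0).
\]
A common factor can be cancelled from an isomorphism between products of analytic germs \cite{HM}. The other assertions therefore follow from lemma \ref{lem_R}. The exponents in the statement are nonnegative, because trivial holonomy forces $n\ge2g+2$ when $g\ge1$.
\end{proof}

\begin{remark}\label{rem_universal}
It follows that $\cP_g(n)=\Sigma/G$ represents families of marked quadruples $(X,P,\nabla,\sigma)$ over all analytic bases, reduced or not. Indeed, locally on the base, a relative connection has a horizontal trivialization on the universal cover \cite[I.2]{Del}. This gives a map to $\Sigma$, unique up to the action of $G$.
\end{remark}

\section{Forgetting the Connection}\label{sec2}

From now on $g\ge2$, and we write $\cP=\cP_g(n)$.

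\subsection{Connections on a Ruled Surface with a Section}

Let $P\to X$ be a $\CP^1$-bundle and $\sigma$ a section with normal bundle $N$, of any degree. Choose local fiber coordinates $w_\alpha$ in which $\sigma$ is at infinity, so that
\[
w_\alpha=\lambda_{\alpha\beta}w_\beta+e_{\alpha\beta}.
\]
The complement of $\sigma$ is a torsor under $N^{-1}$, whose class $e\in H^1(X,N^{-1})$ is given by the $e_{\alpha\beta}$. Equivalently, $P=\mathbb P(E)$ for an extension $0\to\cO\to E\to N\to0$, and $\sigma$ corresponds to the subbundle $\cO$.

A connection is a collection of Riccati equations $dw_\alpha=c_\alpha w_\alpha^2+a_\alpha w_\alpha+b_\alpha$, whose coefficients are holomorphic $1$-forms satisfying
\begin{equation}\label{eq_riccati}
\begin{aligned}
c_\beta&=\lambda_{\alpha\beta}c_\alpha,\\
a_\beta-a_\alpha&=2c_\alpha e_{\alpha\beta}-d\log\lambda_{\alpha\beta},\\
\lambda_{\alpha\beta}b_\beta-b_\alpha&=c_\alpha e_{\alpha\beta}^2+a_\alpha e_{\alpha\beta}-de_{\alpha\beta}.
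\end{aligned}
\end{equation}
The $c_\alpha$ define the section $c=\nabla\sigma\in H^0(X,KN)$. We normalize the isomorphism $H^1(X,K)\simeq\C$ so that the class of $\frac12d\log\lambda_{\alpha\beta}$ is $\deg N$ for every $N$. We write $\langle e,c\rangle$ for the resulting Serre pairing.

\begin{lemma}\label{lem_riccati}
\begin{itemize}
\item[(i)] Every connection on $P$ satisfies $\langle e,c\rangle=\deg N$.
\item[(ii)] Suppose $\deg N=-\delta<0$. The space of connections maps to $\{c\in H^0(X,KN)\mid\langle e,c\rangle=-\delta\}$ by a composition of two affine bundles, of ranks $g$ and $g-1+\delta$. The same holds in families over any analytic base.
\end{itemize}
\end{lemma}

\begin{proof}
The second line of \eqref{eq_riccati} can be solved exactly when $\langle e,c\rangle=\deg N$, and its solutions then form an affine space over $H^0(X,K)$. Given a solution, the right side of the third line is a cocycle with values in $KN^{-1}$, since it measures the differences between the local connections with $b_\alpha=0$. If $\deg N=-\delta<0$, then $H^1(X,KN^{-1})=0$. The solutions of the third line thus form an affine space over $H^0(X,KN^{-1})$, which has dimension $g-1+\delta$.

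In a family, the direct images of $K$ and $KN^{-1}$ in degrees $0$ and $1$ are locally free and commute with base change. So the argument applies over Stein open subsets of any base.
\end{proof}

The next lemma describes the connection defined by the Szeg\H o kernel, see \cite{BB}. We call a bundle \emph{acyclic} if its $H^0$ and $H^1$ vanish. This is an open condition, and a general line bundle of degree $g-1$ satisfies it.

\begin{lemma}\label{lem_szego}
If $V$ is an acyclic bundle of rank $2$, then $\mathbb P(V)$ has a canonical connection $\nabla^V$, which varies holomorphically in families. Every acyclic line subbundle of $V$ is horizontal.
\end{lemma}

\begin{proof}
For $x\in X$, the evaluation map $H^0(X,V(x))\to V(x)|_x$ is an isomorphism. A line $\ell\subset V_x$ therefore determines, up to a scalar, a section of $V(x)$ whose value at $x$ spans $\ell$. Near $x$, this gives a section of $\mathbb P(V)$ through $\ell$, and we declare its tangent line at $\ell$ to be horizontal. By Grauert's base change theorem, this line depends holomorphically on $x$, on $\ell$ and on parameters. A holomorphic line field transverse to the fibers is a connection. If $L\subset V$ is acyclic and $\ell=L_x$, then by uniqueness the section above comes from $H^0(X,L(x))$, so $L$ is horizontal.
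\end{proof}

\subsection{The Case $n\le 2g-2$}

\begin{proposition}\label{prop_low}
If $n\le2g-2$, then $\Div$ has a continuous section onto which $\cP$ deforms by a homotopy over $\cT_g(n)$.
\end{proposition}

\begin{proof}
For $n<2g-2$, the map $\Div$ is a composition of affine bundles \cite{Bil}. Suppose $n=2g-2$. By \cite[Corollary 3.2]{Dol}, the property to be proved is local on the paracompact space $\cT_g(n)$. The bundle $N=T_X(D)$ has degree $0$. So over a small open set $U\subset\cT_g(n)$, we can choose a holomorphic family of line bundles $L$ such that $L$ and $LN$ are acyclic.

Let $p=(P,\nabla,\sigma)$ lie over $U$. We identify its normal bundle with $T_X(D)$, so that $c$ is the canonical section of $\cO(D)$. The bundle $V=L\otimes E$ is acyclic, and $\sigma$ is horizontal for $\nabla^V$. Hence $\nabla=\nabla^V+\theta$, where
\[
\theta=(c_\alpha w_\alpha^2+a_\alpha w_\alpha+b_\alpha)\,\partial_{w_\alpha}
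\]
has leading coefficient $c$. The coefficients of $\theta$ satisfy \eqref{eq_riccati} without the terms $d\log\lambda_{\alpha\beta}$ and $de_{\alpha\beta}$.

These equations are preserved when $(c,e,a,b)$ is replaced by $(c,te,ta,t^2b)$, for any $t\in\C$. The substitution defines a ruled surface $P_t=\mathbb P(V_t)$ and a form $\theta_t$, and $V_t$ is again an extension of $LN$ by $L$. Put
\[
p_t=(P_t,\nabla^{V_t}+\theta_t,\sigma).
\]
This is a structure with branching divisor $D$. It does not depend on the coordinates, since a change $w_\alpha\mapsto\mu_\alpha w_\alpha+h_\alpha$ on $P$ induces the change $w_\alpha\mapsto\mu_\alpha w_\alpha+th_\alpha$ on $P_t$. By remark \ref{rem_universal}, the map $(t,p)\mapsto p_t$ is holomorphic. We have $p_1=p$. The structure $p_0$ is built from $L\oplus LN$ and $c$ alone, so it is defined for every $(X,D)\in U$ and gives a section of $\Div$ over $U$.
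\end{proof}

\subsection{The Space of Extensions}

For the rest of this section $n>2g-2$, that is $m\ge1$. Let $\cJ\to\cT_g$ be the relative Picard variety of degree $m$. Set
\[
\cY=\{(X,N,[e])\mid (X,N)\in\cJ,\ [e]\in\mathbb PH^1(X,N^{-1})\}.
\]
This is a $\CP^{m+g-2}$-bundle over $\cJ$, so it has relative dimension $n$ over $\cT_g$. It classifies the pairs $(P,\sigma)$ with $\sigma^2=m$ and $e\ne0$. These pairs have no nontrivial automorphisms over $X$, because $e\ne0$ and $H^0(X,N^{-1})=0$. Thus $\cY$ is a fine moduli space.

By lemma \ref{lem_riccati}(i), the existence of a connection on a pair with $\sigma^2=m$ forces both $e\neq0$ and $c\neq0$. So there is a forgetful map
\[
f:\cP\to\cY,
\]
and $\cP$ classifies the points of $\cY$ together with an arbitrary connection on $P$.

\begin{lemma}\label{lem_dual}
There is a homotopy equivalence $\cY\to\cT_g(n)$ whose composition with $f$ is homotopic to $\Div$.
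\end{lemma}

\begin{proof}
The map $(X,D)\mapsto(X,T_X(D))$ presents $\cT_g(n)$ as the bundle over $\cJ$ with fibers $\mathbb PH^0(X,KN)$. This bundle is dual to $\cY$. Let $Z\subset\cT_g(n)\times_{\cJ}\cY$ be the open set $\langle e,c\rangle\ne0$. Its two projections are bundles whose fibers are complements of hyperplanes in projective spaces, so they are homotopy equivalences. By lemma \ref{lem_riccati}(i), the map $(\Div,f)$ takes its values in $Z$.
\end{proof}

The difference of two sections of a ruled surface is homologous to a multiple of the fiber. Hence two distinct sections satisfy
\begin{equation}\label{eq_sections}
\sigma_1^2+\sigma_2^2=2\,\sigma_1\cdot\sigma_2\ge0.
\end{equation}
The surface $P$ is \emph{unstable} if it has a section $\tau$ with $\tau^2<0$, and \emph{semistable} otherwise. By \eqref{eq_sections}, such a section $\tau$ is unique. For an unstable point of $\cY$, the number $j=\sigma\cdot\tau$ is positive, since a section disjoint from $\sigma$ would give $e=0$. Moreover $\tau^2=2j-m$. We obtain a partition
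\[
\cY=\cY^0\sqcup\bigsqcup_{1\le j<m/2}\cY^j,
\]
where $\cY^0$ is the semistable locus. Write $\cP^j=f^{-1}(\cY^j)$.

The sets $\cY^1\cup\dots\cup\cY^j$ are closed. Indeed, sections of $\mathbb P(E)$ are line subbundles of $E$, and the self-intersection decreases as the degree increases. So each of these sets is defined by the existence of a line subsheaf of $E$ of a given degree, and the relative Quot space of such subsheaves is proper over $\cY$.

\subsection{The Semistable Locus}

The fibers of $f$ are affine spaces, possibly empty. Their dimension can jump even over $\cY^0$, but this has no effect on homotopy there.

\begin{proposition}\label{prop_ss}
The map $f:\cP^0\to\cY^0$ has a continuous section onto which $\cP^0$ deforms by a homotopy over $\cY^0$.
\end{proposition}

\begin{proof}
We first construct a holomorphic section near any $y\in\cY^0$. Write $P=\mathbb P(E)$ for the ruled surface at $y$.

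If $E$ is stable, then $H^1(X,K\otimes\End_0E)=H^0(X,\End_0E)^*=0$. The obstruction to a relative connection therefore vanishes over a small Stein neighborhood of $y$.

Otherwise $E$ is an extension of two line bundles of the same degree. After tensoring by a general line bundle of the appropriate degree, both become acyclic, and so does $E$. Extend this line bundle to a family near $y$. Since acyclicity is open, lemma \ref{lem_szego} provides a section.

Affine combinations of connections are connections. By remark \ref{rem_universal}, the combination depends holomorphically on the connections and on the coefficients. A partition of unity on $\cY^0$ therefore turns our local sections into a global continuous section $s$. The required homotopy is $(t,p)\mapsto tp+(1-t)s(f(p))$.
\end{proof}

\subsection{The Unstable Strata}

Fix $j$ with $1\le j<m/2$, and put
\[
\delta=m-2j,\qquad k=2g-2-\delta.
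\]
If $B$ is an effective divisor, a \emph{generator} of a line bundle on $B$ is a section over the subscheme $B$ which vanishes at no point. If $C$ is another effective divisor and $v$ is a section of $K(B-C)|_B$, we let $\Res v$ be the sum of the residues of local representatives of $v$ at the points of $B$. It is well defined, because two representatives differ by a holomorphic form. Set
\[
\cW^j=\left\{(X,B,C,v)\ \middle|\
\begin{aligned}
&X\in\cT_g,\ B\in\Sym^jX,\ C\in\Sym^kX,\\
&v\text{ a generator of }K(B-C)|_B,\ \Res v=1
\end{aligned}\right\}.
\]
This space is empty if $k<0$. Since $\Res$ is linear in $v$, the space $\cW^j$ is a manifold, and $(X,B,C,v)\mapsto(X,B,C)$ is a submersion of relative dimension $j-1$.

\begin{proposition}\label{prop_strata}
\begin{itemize}
\item[(i)] The stratum $\cY^j$ is a locally closed submanifold of $\cY$ of codimension $g-1+\delta$. It classifies the quadruples $(X,B,M,u)$, where $B\in\Sym^jX$, $M$ is a line bundle of degree $\delta$ and $u$ is a generator of $M(B)|_B$. In these terms $N=M(2B)$.
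\item[(ii)] The map $\cP^j\to\cY^j$ factors as $\cP^j\to\cW^j\xrightarrow{\psi}\cY^j$. The first arrow is a composition of affine bundles, and $\psi(X,B,C,v)=(X,B,K(-C),v)$.
\item[(iii)] The space $\cP$ is smooth near $\cP^j$, and $f$ is transverse to $\cY^j$.
\end{itemize}
\end{proposition}

\begin{proof}
(i) Consider a point of $\cY$ together with a section $\tau$ such that $\tau^2=-\delta$. Let $M$ be the conormal bundle of $\tau$, and let $B$ be the intersection divisor of $\sigma$ and $\tau$. Then $P\setminus\tau$ is a torsor under $M$, and $\sigma$ is a meromorphic section of this torsor with polar divisor $B$. Its principal part is a generator $u$ of $M(B)|_B$.

The map $s\mapsto\sigma-s$ identifies the local sections of the torsor with the local sections of $M(B)$ that restrict to $u$. Hence $(B,M,u)$ determines $(P,\tau,\sigma)$, and this recipe constructs a triple from any $(B,M,u)$. Let $w$ be an affine coordinate on the torsor. The identity $\partial_{1/w}=-w^2\partial_w$ shows that $\sigma$ has normal bundle $M(2B)$, of degree $m$. The constructed triple has $e\ne0$: a section disjoint from $\sigma$ would have self-intersection $-m$, hence would equal $\tau$, whereas $B\ne0$.

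These two constructions are mutually inverse over any base. So families of points of $\cY$ with a section of self-intersection $-\delta$ are represented by the space of quadruples $(X,B,M,u)$. For fixed $(X,B)$, the pairs $(M,u)$ form a torsor under the generalized Jacobian of $(X,B)$, which has dimension $g+j-1$. The space of quadruples is thus a manifold, submersive over $\cT_g(j)$, of relative dimension $2j+g-1$ over $\cT_g$.

Its map to $\cY$ is injective because $\tau$ is unique. It is immersive because $H^0(X,M^{-1})=0$. It is proper over the complement of $\cY^1\cup\dots\cup\cY^{j-1}$, because there every line subsheaf of $E$ of the relevant degree is a subbundle. It is therefore an embedding, of codimension $n-(2j+g-1)=g-1+\delta$.

(ii) Give $\cP^j$ the analytic structure of the fiber product $\cP\times_\cY\cY^j$. By remark \ref{rem_universal} and (i), it represents the quadruples $(X,B,M,u)$ together with a connection on $P$, over arbitrary bases.

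We apply lemma \ref{lem_riccati}(ii) to the section $\tau$. Up to sign, the class of the torsor $P\setminus\tau$ is the image of $u$ under the connecting map $H^0(M(B)|_B)\to H^1(X,M)$. Its pairing with $c\in H^0(X,KM^{-1})$ is therefore a fixed nonzero multiple of $\Res(uc)$. After rescaling $c$ by a constant, the condition in the lemma becomes $\Res(uc)=1$. Such a section $c$ is nonzero on every curve of a family. It has a zero divisor $C$ of degree $k$, it identifies $M$ with $K(-C)$, and it identifies $u$ with a generator $v=uc$ of $K(B-C)|_B$. So the space of data $(X,B,M,u,c)$ is $\cW^j$, and the lemma gives the factorization.

(iii) If the holonomy of a structure fixes a point, then $P$ has a horizontal section, whose self-intersection is $0$. By \eqref{eq_sections}, $P$ is then semistable. Hence theorem \ref{thmA}(ii) shows that $\cP$ is smooth near $\cP^j$, of dimension $6g-6+n=8g-8+m$. By (ii), the fiber product $\cP^j$ is either empty or smooth of dimension
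\[
(3g-3)+j+k+(j-1)+g+(g-1+\delta)=7g-7+2j.
\]
Its codimension is thus $g-1+\delta$. Its tangent space at $p$ is the kernel of the map from $T_p\cP$ to the normal space of $\cY^j$, and that normal space has dimension $g-1+\delta$. So this map is surjective.
\end{proof}

\begin{remark}
In each fiber $\mathbb PH^1(X,N^{-1})$, the set $\cY^1\cup\dots\cup\cY^j$ is a secant variety of the curve $X$, see \cite{LN}. We will not use this description.
\end{remark}

\section{Topology of the Moduli Space in Genus at Least Two}\label{sec3}

\subsection{Comparing Two Stratified Spaces}

Let $\phi:A'\to A$ be a continuous map and $\cL$ a local system on $A$. We denote by $H_i(A,A';\cL)$ the relative homology of the mapping cylinder of $\phi$. We say that $\phi$ is \emph{homologically $d$-connected} if these groups vanish for all $i\le d$ and all $\cL$. This property is stable under composition, and it always holds for $d<0$.

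All our spaces have the homotopy type of CW complexes. So by the relative Hurewicz theorem, a map which is bijective on $\pi_0$ and $\pi_1$ is $d$-connected if and only if it is homologically $d$-connected.

\begin{lemma}\label{lem_gysin}
Let $\phi:A'\to A$ be a holomorphic map of analytic spaces. Let $F\subset A$ be a closed submanifold of codimension $q$ contained in the smooth locus. Suppose that $A'$ is smooth near $F'=\phi^{-1}(F)$ and that $\phi$ is transverse to $F$. With coefficients in any local system on $A$, there is a long exact sequence
\[
\cdots\to H_{i+1-2q}(F,F')\to H_i(A\setminus F,A'\setminus F')\to H_i(A,A')\to H_{i-2q}(F,F')\to\cdots
\]
\end{lemma}

\begin{proof}
Choose tubular neighborhoods $T$ of $F$ and $T'$ of $F'$ with $\phi(T')\subset T$. By transversality, a Thom cocycle on $(T,T\setminus F)$ pulls back to a Thom cocycle on $(T',T'\setminus F')$. Excision and cap product with these cocycles identify $C_*(A,A\setminus F)$ with $C_{*-2q}(F)$, and $C_*(A',A'\setminus F')$ with $C_{*-2q}(F')$, through quasi-isomorphisms commuting with $\phi$. Taking mapping cones gives the sequence.
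\end{proof}

We apply this lemma to finite stratifications, one stratum at a time. In particular, a map transverse to the strata is homologically $d$-connected as soon as it is homologically $(d-2q)$-connected over every stratum of codimension $q$. The case $A'=\emptyset$ is the usual Gysin sequence.

\subsection{The Contribution of an Unstable Stratum}

We keep the integers $j$, $\delta$ and $k$ of proposition \ref{prop_strata}. For a partition $\kappa$ of $j$, let $\cT_g(\kappa)\subset\cT_g(j)$ be the submanifold of divisors with multiplicities $\kappa$. It is a fiber bundle over $\cT_g$. Both $\cY^j$ and $\cW^j$ are submersive over $\cT_g(j)$. They are therefore stratified by the preimages $\cY^j_\kappa$ and $\cW^j_\kappa$ of the $\cT_g(\kappa)$, and $\psi$ is transverse to each $\cY^j_\kappa$.

\begin{lemma}\label{lem_fibration}
The maps $\cY^j_\kappa\to\cT_g(\kappa)$ and $\cW^j_\kappa\to\cT_g(\kappa)$ are Serre fibrations.
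\end{lemma}

\begin{proof}
The space $\cY^j_\kappa$ is a bundle with fiber $H^0(\cO_B)^\times/\C^*$ over a relative Picard variety, which is a torus bundle over $\cT_g(\kappa)$.

For $\cW^j_\kappa$, work locally on $\cT_g(\kappa)$ and choose holomorphic fiber coordinates $z$ centered at the points of $B$. Trivialize the family of curves by diffeomorphisms which preserve these coordinates near $B$. The space $H^0(K(B-C)|_B)$, its generators and the function $\Res$ depend only on the coordinates and on the part of $C$ near $B$. So the diffeomorphisms transport the pairs $(C,v)$, and they trivialize $\cW^j_\kappa$ topologically.
\end{proof}

\begin{proposition}\label{prop_key}
The map $\psi:\cW^j\to\cY^j$ is homologically $k$-connected.
\end{proposition}

\begin{proof}
We may assume $k\ge0$. By lemma \ref{lem_gysin}, it is enough to treat each map $\cW^j_\kappa\to\cY^j_\kappa$. By lemma \ref{lem_fibration} and the relative Serre spectral sequence, it is enough to treat the fibers over a fixed pair $(X,B)$.

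We now let the degree of $C$ vary. For $l\ge0$, let $W_l$ be the manifold of pairs $(C,v)$ as in the definition of $\cW^j$, but with $\deg C=l$. Let $J_l$ be the manifold of pairs $(M,u)$ with $\deg M=2g-2-l$, and put $\psi_l(C,v)=(K(-C),v)$. We must show that $\psi_k$ is homologically $k$-connected.

The fiber of $\psi_l$ over $(M,u)$ is
\[
\{c\in H^0(X,KM^{-1})\mid\Res(uc)=1\}.
\]
For $l\ge2g-1+j$, the space $H^0(X,KM^{-1})$ has constant dimension and surjects onto $H^0(KM^{-1}|_B)$. The linear form $c\mapsto\Res(uc)$ is then nonzero. So for large $l$ the map $\psi_l$ is an affine bundle, hence a homotopy equivalence.

Let $X^\circ$ be the complement of the support of $B$, and fix $x_0\in X^\circ$. Define
\[
\iota_l:W_l\to W_{l+1},\qquad(C,v)\mapsto(C+x_0,v).
\]
Tensoring with $\cO(-x_0)$ identifies $J_l$ with $J_{l+1}$, and then $\psi_l=\psi_{l+1}\circ\iota_l$. It therefore suffices to prove that $\iota_l$ is homologically $l$-connected for every $l$.

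Write a divisor of degree $l+1$ as $C=C_0+C'$, with $C_0$ supported on the points of $B$ and $C'$ supported on $X^\circ$. Stratify $\Sym^{l+1}X$ according to $C_0$. If $\deg C_0=q$, the stratum is a copy of $\Sym^{l+1-q}X^\circ$ and has codimension $q$. Adding $x_0$ does not affect the part of a divisor near $B$, so $\Sym^lX\to\Sym^{l+1}X$ is transverse to these strata. As $W_l$ and $W_{l+1}$ are submersive over the symmetric powers, we get a stratification of $W_{l+1}$ to which $\iota_l$ is transverse.

Along a stratum, $K(B-C)|_B$ is canonically equal to $K(B-C_0)|_B$. So over this stratum $\iota_l$ is the map
\[
\Sym^{l-q}X^\circ\times\Phi\to\Sym^{l+1-q}X^\circ\times\Phi,
\]
where $\Phi$ is the space of generators of $K(B-C_0)|_B$ of residue $1$. The source is empty if $q=l+1$.

Since $B\ne0$, the surface $X^\circ$ has the homotopy type of a bouquet of circles. Up to homotopy, its successive symmetric powers are the successive skeleta of a torus \cite{Ong}. In particular $\Sym^rX^\circ\to\Sym^{r+1}X^\circ$ is $r$-connected. The map above is thus homologically $(l-q)$-connected, including when $q=l+1$. As $l-q\ge l-2q$, lemma \ref{lem_gysin} concludes the proof.
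\end{proof}

To see that this estimate is sharp, choose a character $\eta$ of order two of $\pi_1(\cJ)=H_1(S,\Z)$. Let $\cL_\eta$ be the corresponding complex local system of rank one, pulled back to $\cY$.

\begin{proposition}\label{prop_sharp}
If $k\ge0$, then $H_{k+1}(\cY^j,\cW^j;\cL_\eta)\ne0$.
\end{proposition}

\begin{proof}
A fiber of $\cY^j\to\cT_g(j)$ is a torsor under a generalized Jacobian. It has the homotopy type of a torus, and its fundamental group surjects onto $H_1(S,\Z)$. So $\cL_\eta$ is nontrivial on it, and its twisted homology vanishes. By lemmas \ref{lem_fibration} and \ref{lem_gysin}, we get $H_*(\cY^j;\cL_\eta)=0$. It remains to show that $H_k(\cW^j;\cL_\eta)\ne0$.

On $\cW^j$ we have $N=K(2B-C)$. Since $\eta^2=1$, the motion of $B$ does not contribute to the monodromy. Hence $\cL_\eta$ is the pullback, by $(X,B,C,v)\mapsto(X,C)$, of the local system defined by $\eta$ on $\cT_g(k)\simeq\Sym^kS$.

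Fix $X$, a point $x\in X$, the divisor $B=jx$ and a generator $v$ of $K(B)|_B$ of residue $1$. Then $C\mapsto(X,B,C,v)$ defines a map $\Sym^k(X\setminus\{x\})\to\cW^j$. Its composition with the projection to $\Sym^kS$ is the inclusion. The homology of $X$ and of $X\setminus\{x\}$ with coefficients in $\C_\eta$ is concentrated in degree one. By the K\"unneth formula and transfer, the inclusion therefore induces on twisted $H_k$ the map
\[
\Lambda^kH_1(X\setminus\{x\};\C_\eta)\to\Lambda^kH_1(X;\C_\eta).
\]
This map is surjective. Its target is nonzero, because $\dim H_1(X;\C_\eta)=2g-2\ge k$. As it factors through $H_k(\cW^j;\cL_\eta)$, this group is nonzero.
\end{proof}

\subsection{Connectivity of the Divisor Map}

\begin{proof}[Proof of theorem \ref{thmB}(i) and (ii)]
Proposition \ref{prop_low} covers $n\le2g-2$. For larger $n$, lemma \ref{lem_dual} allows us to replace $\Div$ by $f$. If $n=2g-1$ or $n=2g$, then $m\le2$ and there is no unstable stratum. So $f$ is a homotopy equivalence by proposition \ref{prop_ss}. It remains to prove (ii), which also gives the converse in (i).

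Let $m\ge3$. By proposition \ref{prop_strata}, the unstable strata of $\cY$ and of $\cP$ lie in the smooth loci and have complex codimension $g-1+\delta\ge2$. Removing them changes neither $\pi_0$ nor $\pi_1$. By proposition \ref{prop_ss}, the map $f$ is therefore bijective on $\pi_0$ and $\pi_1$, and we only need to find its homological connectivity.

We start from $\cY^0$, over which the relative homology vanishes. We add the strata $\cY^j$ in order of increasing $\delta$, so that each partial union is open, and apply lemma \ref{lem_gysin} at each step. By proposition \ref{prop_strata}(ii), the stratum $\cY^j$ contributes in degree $i$ the group
\begin{equation}\label{eq_contribution}
H_{i-2(g-1+\delta)}(\cY^j,\cW^j;\cL).
\end{equation}
By proposition \ref{prop_key}, this group vanishes for
\[
i\le2(g-1+\delta)+(2g-2-\delta)=4g-4+\delta.
\]
The smallest value of $\delta$ is $1$ if $n$ is odd and $2$ if $n$ is even, and for this value $4g-4+\delta=d$. Hence $f$ is $d$-connected.

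Now take $\cL=\cL_\eta$. The first stratum has $k\geq 2g-4\ge0$. Once it has been added, the relative homology in degree $d+1$ is $H_{k+1}(\cY^j,\cW^j;\cL_\eta)$, which is nonzero by proposition \ref{prop_sharp}. For each later stratum $\delta$ is larger by at least $2$, so \eqref{eq_contribution} vanishes for $i\le d+2$. Adding these strata does not change the group in degree $d+1$. Thus $H_{d+1}(\cY,\cP;\cL_\eta)\ne0$, and $f$ is not $(d+1)$-connected.
\end{proof}

\subsection{Structures on a Fixed Curve and the Euler Characteristic}

Fix $X\in\cT_g$. A subscript $X$ denotes the fiber over $X$ of any of our spaces.

\begin{proof}[Proof of theorem \ref{thmB}(iii)]
For $n\le2g-2$, this follows from proposition \ref{prop_low}, since $\cT_g$ is contractible. Suppose $n>2g-2$.

By lemma \ref{lem_fibration}, the strata $\cY^j_\kappa$ and $\cW^j_\kappa$ are Serre fibrations over $\cT_g$, so they are homotopy equivalent to their fibers over $X$. They are also submersive over $\cT_g$, so $\cY^j_X$ and $\cW^j_X$ are transverse to them. By lemma \ref{lem_gysin}, the inclusions $\cY^j_X\subset\cY^j$ and $\cW^j_X\subset\cW^j$ induce isomorphisms on homology with any local coefficients, for all $j\geq1$. The same is then true of $\cP^j_X\subset\cP^j$.

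Take coefficients in a local system on $\cY$. The inclusion $\cY_X\subset\cY$ is a homotopy equivalence and is transverse to the $\cY^j$. So lemma \ref{lem_gysin} shows that $\cY^0_X\subset\cY^0$ is a homology isomorphism. By proposition \ref{prop_ss}, so is $\cP^0_X\subset\cP^0$. For $j\ge1$ the stratum $\cP^j$ is submersive over $\cT_g$, hence $\cP_X$ is smooth near $\cP^j_X$ and transverse to $\cP^j$. Lemma \ref{lem_gysin} now shows that $\cP_X\subset\cP$ is a homology isomorphism.

Finally, the codimension argument of the previous proof applies to both $\cP\to\cY$ and $\cP_X\to\cY_X$. It shows that $\cP_X$, $\cP$ and $\cY$ are connected and have the same fundamental group. Every local system on $\cP$ thus comes from $\cY$, and Whitehead's theorem applies.
\end{proof}

\begin{proof}[Proof of theorem \ref{thmB}(iv)]
For $n\le2g-2$, the statement follows from (i) and from $\chi(\Sym^nS)=(-1)^n\binom{2g-2}{n}$, see \cite{Mac}. Suppose $n>2g-2$.

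The spaces $\cY_X$, $\cY^j_X$ and $\cW^j_X$ are algebraic varieties, so their Euler characteristics can be computed by stratification and by integration along fibers. We have $\chi(\cY_X)=0$, as $\cY_X$ is a bundle over a torus. For $j\ge1$ we have $\chi(\cY^j_X)=0$, as the fibers over $\Sym^jX$ are torsors under generalized Jacobians. Hence $\chi(\cP^0_X)=\chi(\cY^0_X)=0$. By (iii) and the Gysin sequences, $\cP$ has finite-dimensional rational homology, and
\begin{equation}\label{eq_chi}
\chi(\cP)=\sum_{1\le j<m/2}\chi(\cW^j_X).
\end{equation}

Consider the fiber of $\cW^j_X$ over a pair $(B,C)$. Write $B=b_1x_1+\dots+b_rx_r$ with distinct points $x_i$ and $b_i\geq1$, and let $c_i$ be the multiplicity of $x_i$ in $C$. In a coordinate $z$ centered at $x_i$, the generator $v$ reads
\[
\sum_{l=0}^{b_i-1}v_{i,l}\,z^{c_i-b_i+l}\,dz,\qquad v_{i,0}\ne0.
\]
The residue condition is $\sum_{c_i<b_i}v_{i,\,b_i-c_i-1}=1$. If $c_i\ne b_i-1$ for some $i$, then $v_{i,0}$ does not occur in it. The fiber then has a factor $\C^*$, and its Euler characteristic is $0$. Otherwise the fiber is the product of an affine space with $\{v_{1,0}+\dots+v_{r,0}=1\}\subset(\C^*)^r$, and its Euler characteristic is $(-1)^{r-1}$.

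So the opposite of the Euler characteristic of the fiber is a product of weights attached to the points of $X$. A point with multiplicities $(b,c)$ in $(B,C)$ has weight $1$ if $b=0$, weight $-1$ if $c=b-1$, and weight $0$ otherwise. The generating series of these weights is
\[
\frac1{1-y}-\frac{x}{1-xy}=\frac{1-x}{(1-y)(1-xy)}.
\]
The space of $r$ distinct ordered points of $X$ has Euler characteristic $r!\binom{2-2g}{r}$. By the binomial formula, integrating the weights over all pairs $(B,C)$ raises this series to the power $2-2g$. Writing brackets for the extraction of a coefficient, we obtain
\[
\chi(\cW^j_X)=-[x^jy^k]\left(\frac{(1-y)(1-xy)}{1-x}\right)^{2g-2}.
\]
Both sides vanish if $k<0$. Substitute $x=st$ and $y=1/s$, and use $j-k+2g-2=m-j$. This gives
\[
\chi(\cW^j_X)=-[s^{m-j}t^j]\left(\frac{(1-s)(1-t)}{1-st}\right)^{2g-2}=-(-1)^n\gamma_{m-j,\,j}.
\]
Together with \eqref{eq_chi}, this is the stated formula.
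\end{proof}

\begin{thebibliography}{DWWW11}

\bibitem[AA16]{AA} A. Aizenbud and N. Avni, \emph{Representation growth and rational singularities of the moduli space of local systems}, Invent. Math. 204 (2016).

\bibitem[AB83]{AB} M. F. Atiyah and R. Bott, \emph{The Yang--Mills equations over Riemann surfaces}, Philos. Trans. Roy. Soc. London A 308 (1983).

\bibitem[BB03]{BB} D. Ben-Zvi and I. Biswas, \emph{Theta functions and Szeg\H o kernels}, Int. Math. Res. Not. (2003).

\bibitem[Bil24]{Bil} G. Billon, \emph{Moduli spaces of marked branched projective structures on surfaces}, J. \'Ec. polytech. Math. 11 (2024); arXiv:2206.01419.

\bibitem[Bud21]{Bud} N. Budur, \emph{Rational singularities, quiver moment maps, and representations of surface groups}, Int. Math. Res. Not. (2021).

\bibitem[CDF14]{CDF} G. Calsamiglia, B. Deroin and S. Francaviglia, \emph{Branched projective structures with Fuchsian holonomy}, Geom. Topol. 18 (2014).

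\bibitem[Del70]{Del} P. Deligne, \emph{\'Equations diff\'erentielles \`a points singuliers r\'eguliers}, Lecture Notes in Math. 163, Springer, 1970.

\bibitem[DFT26]{DFT} D. Dinh, T. Figiel and J. Teschner, \emph{Stratification of opers with apparent singularities and isomonodromic bubbling}, arXiv:2610.22326.

\bibitem[Din24]{Din} D. Dinh, \emph{From $\lambda$-connections to $PSL_2(\C)$-opers with apparent singularities}, arXiv:2411.03244.

\bibitem[Dol63]{Dol} A. Dold, \emph{Partitions of unity in the theory of fibrations}, Ann. of Math. 78 (1963).

\bibitem[DWWW11]{DWWW} G. Daskalopoulos, J. Weitsman, R. Wentworth and G. Wilkin, \emph{Morse theory and hyperk\"ahler Kirwan surjectivity for Higgs bundles}, J. Differential Geom. 87 (2011).

\bibitem[GM88]{GM} W. Goldman and J. Millson, \emph{The deformation theory of representations of fundamental groups of compact K\"ahler manifolds}, Publ. Math. IH\'ES 67 (1988).

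\bibitem[Hej75]{Hej} D. Hejhal, \emph{Monodromy groups and linearly polymorphic functions}, Acta Math. 135 (1975).

\bibitem[HM90]{HM} H. Hauser and G. M\"uller, \emph{The cancellation property for direct products of analytic space germs}, Math. Ann. 286 (1990).

\bibitem[Hor73]{Hor} E. Horikawa, \emph{On deformations of holomorphic maps I}, J. Math. Soc. Japan 25 (1973).

\bibitem[Hub81]{Hub} J. H. Hubbard, \emph{The monodromy of projective structures}, in Riemann Surfaces and Related Topics, Ann. of Math. Stud. 97, 1981.

\bibitem[Kem76]{Kem} G. Kempf, \emph{On the collapsing of homogeneous bundles}, Invent. Math. 37 (1976).

\bibitem[LN83]{LN} H. Lange and M. S. Narasimhan, \emph{Maximal subbundles of rank two vector bundles on curves}, Math. Ann. 266 (1983).

\bibitem[LS15]{LS} F. Loray and M.-H. Saito, \emph{Lagrangian fibrations in duality on moduli spaces of rank 2 logarithmic connections over the projective line}, Int. Math. Res. Not. (2015).

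\bibitem[Mac62]{Mac} I. G. Macdonald, \emph{Symmetric products of an algebraic curve}, Topology 1 (1962).

\bibitem[Man72]{Man} R. Mandelbaum, \emph{Branched structures on Riemann surfaces}, Trans. Amer. Math. Soc. 163 (1972).

\bibitem[Ong03]{Ong} B. W. Ong, \emph{The homotopy type of the symmetric products of bouquets of circles}, Internat. J. Math. 14 (2003).

\bibitem[Pou69]{Pou} G. Pourcin, \emph{Th\'eor\`eme de Douady au-dessus de $S$}, Ann. Scuola Norm. Sup. Pisa 23 (1969).

\bibitem[Seg79]{Seg} G. Segal, \emph{The topology of spaces of rational functions}, Acta Math. 143 (1979).

\bibitem[Sim94]{Sim94} C. Simpson, \emph{Moduli of representations of the fundamental group of a smooth projective variety II}, Publ. Math. IH\'ES 80 (1994).

\bibitem[Sim10]{Sim10} C. Simpson, \emph{Iterated destabilizing modifications for vector bundles with connection}, Contemp. Math. 522 (2010); arXiv:0812.3472.

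\end{thebibliography}

\end{document}
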